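\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\numberwithin{equation}{section}
\def\ha{\mathcal{A}}
\def\hb{\mathcal{B}}
\def\he{\mathcal{E}}
\def\hf{\mathcal{F}}
\def\hg{\mathcal{G}}
\def\hh{\mathcal{H}}
\def\hi{\mathcal{I}}
\def\hk{\mathcal{K}}
\def\hm{\mathcal{M}}
\def\hp{\mathcal{P}}
\def\hq{\mathcal{Q}}
\def\hht{\mathcal{T}}
\def\hu{\mathcal{U}}
\def\hv{\mathcal{V}}

\title{\bf\Large A short proof of the Hilton--Milner theorem for direct products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A family of sets is non-trivial intersecting if its members meet pairwise but
have no common point. Consider families whose members have exactly $k_i$ points
in the $i$th of $p$ disjoint parts of sizes $n_1,\ldots,n_p$. Wang, Wu and Zhang
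recently determined the largest non-trivial intersecting families of this kind
whenever $n_i>2k_i$ for all $i$, settling two problems of Kwan, Sudakov and
Vieira. We give a short self-contained proof of their theorem, including the
case of equality. The main step shows that if two members of a largest family
meet in a single point, then that point lies in a two-element cover. The proof
needs no reduction to shifted families, no generating sets and no separate
uniqueness argument.
\end{abstract}

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$, and let $\binom{X}{k}$ be the family of $k$-element
subsets of a set $X$. A family is {\it intersecting} if no two of its members are
disjoint. It is a {\it star} if some point lies in all of its members, and
{\it non-trivial} otherwise. Erd\H{o}s, Ko and Rado \cite{EKR} showed that for
$n\geq 2k$ an intersecting subfamily of $\binom{[n]}{k}$ has at most
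$\binom{n-1}{k-1}$ members. Hilton and Milner found the best bound when stars are
excluded.

\begin{thm}[\cite{HM}]\label{thm-hm}
For $n>2k\geq 4$, a non-trivial intersecting subfamily of $\binom{[n]}{k}$ has at
most $\binom{n-1}{k-1}-\binom{n-k-1}{k-1}+1$ members.
\end{thm}

Now let $X$ be the disjoint union of {\it parts} $X_1,\ldots,X_p$ with
$|X_i|=n_i$, and let $k_1,\ldots,k_p$ be positive integers. We identify the
{\it direct product} of the families $\binom{X_i}{k_i}$ with
\[
\hk=\{K\subset X\colon |K\cap X_i|=k_i\text{ for all }i\in[p]\}.
\]
Frankl \cite{F96} proved that if $n_i\geq 2k_i$ for all $i$, then an intersecting
subfamily of $\hk$ has at most $|\hk|\max_i k_i/n_i$ members. For $p=2$, Alon and
Katona conjectured that a largest non-trivial one can be obtained by taking a
Hilton--Milner family in one part and leaving the other part free
(see \cite{KSV}). Kwan, Sudakov and Vieira \cite{KSV} refuted this with
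constructions of the following form.

For a non-empty set $Y\subset X$ and a point $x\in X\setminus Y$, put
\[
\hh(x,Y)=\{K\in\hk\colon x\in K,\ K\cap Y\neq\emptyset\}
\cup\{K\in\hk\colon Y\subset K\}.
\]
This family is intersecting. Following \cite{YCW}, call a set $T$
{\it admissible} if $|T\cap X_i|\leq k_i$ for all $i$, and call the pair $(x,Y)$
{\it feasible} if $|Y|\geq 2$ and the sets $Y$ and $\{x,y\}$, $y\in Y$, are all
admissible. Call $Y$ {\it full} if $|Y\cap X_i|\in\{0,k_i\}$ for all $i$.

Up to permutations within the parts, the feasible pairs with $Y$ full give the
following families, where $x\in X_t$ and $S\subset[p]\setminus\{t\}$:
\begin{itemize}
\item $\hh\hm_1(S,t)$, where $Y$ meets exactly the parts indexed by $S\cup\{t\}$,
and $k_t\geq 2$;
\item $\hh\hm_2(S,t)$, where $Y$ meets exactly the parts indexed by $S$, and
$\sum_{s\in S}k_s\geq 2$.
\end{itemize}
Let $M_1$ and $M_2$ be the largest sizes of families of the first and second kind
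(zero if there are none). They are explicit, since with $y_i=|Y\cap X_i|$ we have
\[
|\hh(x,Y)|=\frac{k_t}{n_t}|\hk|
-\binom{n_t-1-y_t}{k_t-1}\prod_{i\neq t}\binom{n_i-y_i}{k_i}
+\binom{n_t-1-y_t}{k_t-y_t}\prod_{i\neq t}\binom{n_i-y_i}{k_i-y_i}.
\]
Finally, let $\hht(t)=\{K\in\hk\colon |K\cap T|\geq 2\}$, where $T$ is a
three-element subset of $X_t$.

Kwan, Sudakov and Vieira determined the maximum size of a non-trivial
intersecting subfamily of $\hk$ when every part is large in terms of all of
$k_1,\ldots,k_p$. They asked whether this assumption can be removed, and which
families attain the maximum. Yao, Cao and Wang \cite{YCW} answered the second
question for large parts, and Hou and Hu \cite{HH} studied arbitrary part sizes
when all $k_i=1$. Wang, Wu and Zhang settled both questions as follows.

\begin{thm}[\cite{WWZ}]\label{thm-main}
Suppose that $n_i>2k_i$ for all $i\in[p]$. Then every non-trivial intersecting
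family $\hf\subset\hk$ satisfies
\[
|\hf|\leq\max\{M_1,M_2\}.
\]
Up to permutations within the parts, the families attaining equality are exactly
those of the families $\hh\hm_1(S,t)$, $\hh\hm_2(S,t)$ and $\hht(t)$ with $k_t=3$
that have this size.
\end{thm}

\noindent{\bf Remark.} The statement in \cite{WWZ} also allows $k_t=1$ in
$\hh\hm_1(S,t)$. Leaving out these families can only lower the bound and shorten
the list, so Theorem \ref{thm-main} implies that statement. They must be left out
for the bound to be attained in all cases: for $k_1=k_2=k_3=1$ and part sizes
$3,3,100$, one of them is a star with $200$ members, while the true maximum is
$104$.

\medskip
The proof in \cite{WWZ}, the only one we know of, has four stages. It passes to a
shifted non-trivial family by a theorem from \cite{KSV}. It determines the
generating set of that family by a case analysis. It optimizes over the resulting
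families. Lastly it reverses the shifts, using the cases of equality in the
Erd\H{o}s--Ko--Rado and Hilton--Milner theorems. In this paper we give a proof of
Theorem \ref{thm-main} in which the first and last stages disappear and the second
is replaced by a local argument at one point. No outside result is used. In
particular, Theorem \ref{thm-hm} and its case of equality are obtained as the case
$p=1$.

Several ingredients have earlier sources. The exchange in Step 3 of
Lemma \ref{lem-key} is a form of the one due to Ahlswede and Khachatrian
\cite{AK96,AK97}, which also drives \cite{WWZ}; we count it by proportions, as in
the bipartite graph method of Kupavskii and Zakharov \cite{KZ}. Stopping the shifts
early and exploiting a two-element cover goes back to Frankl and F\"uredi
\cite{FF}. Our essential points are an order-free version of the necessary
intersection points of Gupta, Mogge, Piga and Sch\"ulke \cite{GMPS}. The
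comparison of neighbouring sets $Y$ in Section 4 is a shortened form of
\cite[Claims 4.1 and 4.2]{WWZ}. What we add is the stopping rule in
Lemma \ref{lem-key}, the symmetry that it forces, and the averaging argument of
Section 3.2.

\medskip
\noindent{\bf Brief proof outline.}
Let $\hf$ be a largest non-trivial intersecting family, and call a point $z$
essential if two members meet exactly in $z$. Suppose that such a point lies in no
two-element cover. Then the members avoiding $z$ already form a non-trivial
family, so the other members can be altered without creating a star. We shift away
from $z$ for as long as $z$ stays essential. If $\hf$ has a two-element cover, one
exchange now gives a larger family. So in this case every essential point lies in
a two-element cover, and $\hf=\hh(x,Y)$ follows at once. Averaging over the points
of one part shows that a two-element cover always exists. Shifts are used only to
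reach contradictions, so the conclusion concerns $\hf$ itself.

Section 2 contains the shifting argument. In Section 3 we show that
$\hf=\hh(x,Y)$, and in Section 4 we determine $Y$.

\section{Covers and the shifting method}

From now on $n_i>2k_i$ for all $i$. A non-trivial intersecting subfamily of $\hk$
of the largest possible size is called {\it extremal}. We write $A+x$ for
$A\cup\{x\}$ and $A-x$ for $A\setminus\{x\}$, and put
\[
\hf(x)=\{F\in\hf\colon x\in F\},\qquad \hf(\bar x)=\{F\in\hf\colon x\notin F\}.
\]
If $T$ is admissible and $U\subset X\setminus T$ has at most $k_i+1$ points in
each $X_i$, then $|X_i\setminus U|\geq k_i$, so
\begin{equation}\label{eq-ext}
\text{some member of $\hk$ contains $T$ and avoids $U$.}
\end{equation}
In particular $\hh(x,Y)$ is non-trivial for every feasible pair $(x,Y)$, because
each point is avoided by one of the admissible sets $Y$ and $\{x,y\}$, $y\in Y$.

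A {\it cover} of $\hf$ is a set that meets every member of $\hf$, and a
{\it $2$-cover} is a cover with two points. A {\it $z$-pair} of $\hf$ is a pair of
members $F,G$ with $F\cap G=\{z\}$. It {\it avoids} a point $w$ if
$w\notin F\cup G$. The point $z$ is {\it essential} for $\hf$ if $\hf$ has a
$z$-pair.

\begin{lem}\label{lem-cover}
Let $\hf$ be extremal.
\begin{itemize}
\item[\rm(i)] If $r\in F\in\hf$ and $r$ is not essential, then $F-r+s\in\hf$ for
every $s\notin F$ in the part of $r$.
\item[\rm(ii)] Every admissible cover of $\hf$ meets every $2$-cover of $\hf$.
\item[\rm(iii)] An admissible cover of $\hf$ that avoids a point $x$ is a cover of
every intersecting family $\hg\subset\hk$ containing $\hf(\bar x)$.
\end{itemize}
\end{lem}

\begin{proof}
By maximality, every member of $\hk$ that contains a cover belongs to $\hf$. This
gives (i), as $F-r$ is a cover. Let $T$ be an admissible cover. If $T$ is disjoint
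from a $2$-cover $U$, then \eqref{eq-ext} gives a member of $\hf$ avoiding $U$,
which is absurd. If $T$ is disjoint from $G+x$ for some $G\in\hg$, then
\eqref{eq-ext} gives a member of $\hf(\bar x)\subset\hg$ disjoint from $G$, which
is again absurd.
\end{proof}

Let $r,z$ be distinct points of one part. The {\it shift} $S_{r,z}$ of \cite{EKR}
replaces each $F\in\hf$ with $z\in F$, $r\notin F$ and $F-z+r\notin\hf$ by
$F-z+r$, and keeps the other members. It preserves the size of $\hf$. It also
preserves the intersecting property. Indeed, suppose that a new set $F-z+r$ is
disjoint from $G\in S_{r,z}(\hf)$. Then $r\notin G$, so $G$ is an unmoved member of
$\hf$, and $F\cap G=\{z\}$. Hence $\hf$ contains $G-z+r$, which is disjoint from
$F$.

An {\it $i$-fibre} consists of all members of $\hk$ that agree with a given member
outside $X_i$. A shift within $X_i$ preserves the number of members in each
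$i$-fibre. The next lemma is the core of the proof.

\begin{lem}\label{lem-key}
Let $\hf$ be extremal, and let $z\in X_i$ be an essential point that lies in no
$2$-cover of $\hf$. Then a sequence of shifts within $X_i$ turns $\hf$ into an
extremal family $\hg$ such that
\begin{itemize}
\item[\rm(i)] neither $\hf$ nor $\hg$ has a $2$-cover;
\item[\rm(ii)] $\hg=\he\cup\hq(z)$, where $\hq$ is a non-empty union of
$i$-fibres, $\he\subset\hk\setminus\hq$ is non-trivial, and every member of $\he$
meets every member of $\hq$.
\end{itemize}
\end{lem}

\begin{proof}
Since $z$ lies in no $2$-cover, $\hf(\bar z)$ is non-trivial. The shifts $S_{r,z}$
with $r\in X_i-z$ keep all members avoiding $z$, so any sequence of them produces
an extremal family. Apply these shifts for as long as one of them changes the
family and leaves $z$ essential. Each step lowers the number of members containing
$z$, so the process ends with some extremal family $\hg\supset\hf(\bar z)$.

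Let $\hp\neq\emptyset$ consist of the members of $\hg$ that occur in $z$-pairs of
$\hg$. Let $R$ be the set of points of $X_i$ avoided by at least one such pair, and
put $Z=R+z$. If a $z$-pair $F,G$ avoids $r\in R$, then $F-z+r$ is disjoint from $G$
and is not in $\hg$, so $S_{r,z}$ changes $\hg$. As the process has ended,
\begin{equation}\label{eq-stop}
\text{$S_{r,z}(\hg)$ is an extremal family with no $z$-pair, for every $r\in R$.}
\end{equation}

{\bf Step 1.} {\it $\hp$ is invariant under the permutations of $R$.}

Let $F,G$ be a $z$-pair and let $s\in R\setminus F$. Then
\begin{equation}\label{eq-out}
F-z+s\notin\hg.
\end{equation}
Otherwise this set meets $G$, so $s\in G$. Then $S_{s,z}$ moves neither $F$ nor
$G$, contrary to \eqref{eq-stop}.

Now let $r\in R\cap F$. Then $F\in S_{r,z}(\hg)$, so $F-z+s\in S_{r,z}(\hg)$ by
\eqref{eq-stop} and Lemma \ref{lem-cover}(i). By \eqref{eq-out} this set was
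created by the shift, which means that $F-r+s\in\hg$. Thus a transposition of two
points of $R$ maps $\hp$ into $\hg$. It therefore maps $z$-pairs to $z$-pairs, and
$\hp$ to itself.

\medskip
{\bf Step 2.} {\it The decomposition of $\hg$.}

Put
\[
\he=\hg\setminus\hp,\qquad
\hq=\{Q\in\hk\colon Q\setminus Z=F\setminus Z\text{ for some }F\in\hp\}.
\]
The family $\he$ contains $\hf(\bar z)$, so it is non-trivial. The family $\hq$ is
invariant under the permutations of $Z$, and $\hq(z)=\hp$ by Step 1. Every
$Q\in\hq$ meets $Z$. Let $Q^*=Q$ if $z\in Q$, and otherwise obtain $Q^*$ from $Q$
by replacing a point of $Q\cap Z$ with $z$. Then $Q^*\in\hp$ and $Q^*\subset Q+z$.

If $z\notin Q$, then $Q\notin\hg$ by \eqref{eq-out} with $F=Q^*$. Hence $\he$ and
$\hq$ have no common member. A member of $\he$ occurs in no $z$-pair, so it meets
$Q^*$ in a point other than $z$, and therefore meets $Q$. It follows that
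$\he\cup\hi$ is non-trivial intersecting whenever $\hi\subset\hq$ is intersecting.
Since $\hg$ is extremal,
\begin{equation}\label{eq-best}
|\hi|\leq|\hq(z)|\quad\text{for every intersecting family }\hi\subset\hq.
\end{equation}

{\bf Step 3.} {\it Every point $w\in X-z$ is avoided by some $z$-pair of $\hg$.}

Suppose not. Then $w\notin Z$, and $w$ lies in exactly one member of each $z$-pair.
By the definition of $R$, the same is true of every point of $X_i\setminus Z$.
Hence each $z$-pair $F,G$ satisfies
\[
|F\cap Z|+|G\cap Z|=c,\qquad\text{where } c=2k_i-(n_i-|Z|)<|Z|.
\]
Partition $\hq$ into the classes
\[
\hu_a=\{Q\in\hq(w)\colon |Q\cap Z|=a\},\qquad
\hv_a=\{Q\in\hq(\bar w)\colon |Q\cap Z|=c-a\}\qquad(0<a<c).
\]
If $Q_1,Q_2\in\hq$ are disjoint, then $Q_1^*,Q_2^*$ is a $z$-pair, so for some $a$
one of $Q_1,Q_2$ lies in $\hu_a$ and the other in $\hv_a$. Choosing the larger of
$\hu_a$ and $\hv_a$ for each $a$ (either one in case of a tie) thus gives an
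intersecting family $\hi\subset\hq$. Each class is invariant under the permutations
of $Z$, so
\[
|\hq(z)|=\sum_{0<a<c}\left(\frac{a}{|Z|}|\hu_a|+\frac{c-a}{|Z|}|\hv_a|\right)
\leq\frac{c}{|Z|}|\hi|<|\hi|.
\]
This contradicts \eqref{eq-best} and completes Step 3.

\medskip
Step 3 gives $Z=X_i$, so $\hq$ is a union of $i$-fibres and (ii) holds. Suppose
that $\{w,w'\}$ is a $2$-cover of $\hg$. It avoids $z$, because
$\hf(\bar z)\subset\hg$ is non-trivial. Both members of a $z$-pair avoiding $w$
then contain $w'$, which is impossible. Finally, a $2$-cover of $\hf$ avoids $z$,
so it remains a cover after each shift $S_{r,z}$ and would be a $2$-cover of
$\hg$. This proves (i).
\end{proof}

\section{Structure of the extremal families}

The following lemma describes all extremal families, shifted or not.

\begin{lem}\label{lem-structure}
Every extremal family $\hf$ equals $\hh(x,Y)$ for some feasible pair $(x,Y)$.
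\end{lem}

We first prove this when $\hf$ has a $2$-cover, and then rule out the other case.

\subsection{The case with a $2$-cover}

\begin{claim}\label{claim-meet}
Any two $2$-covers of $\hf$ intersect.
\end{claim}

\begin{proof}
Suppose that $\{u,v\}$ and $\{a,b\}$ are disjoint $2$-covers. By
Lemma \ref{lem-cover}(ii) neither is admissible, so each lies inside a part with
$k_i=1$. These parts are different, since a member of $\hf$ meets both covers. Say
$u,v\in X_1$ and $a,b\in X_2$.

By non-triviality some $F\in\hf$ avoids $v$ and so contains $u$. By
Lemma \ref{lem-cover}(ii), $F-u$ is not a cover, so there is a $u$-pair. One of its
members contains $a$ and the other contains $b$. The same applies to $v$. Hence
the traces of the members of $\hf$ on $X_1\cup X_2$ are $\{u,a\}$, $\{u,b\}$,
$\{v,a\}$ and $\{v,b\}$, and all four occur.

Write $K'=K\setminus(X_1\cup X_2)$, and consider the non-empty families
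\[
\ha=\{F'\colon \{u,b\}\subset F\in\hf\},\qquad
\hb=\{F'\colon \{v,a\}\subset F\in\hf\}.
\]
Every member of $\ha$ meets every member of $\hb$. Interchanging the names of $a$
and $b$ if necessary, we may assume that $|\ha|+|\hb|\geq|\hf|/2$. The family
\[
\{K\in\hk\colon u,a\in K\}\cup\{K\in\hk(u)\colon K'\in\ha\}
\cup\{K\in\hk(a)\colon K'\in\hb\}
\]
is intersecting. It is non-trivial, as its first piece has no common point besides
$u$ and $a$, its second piece has a member avoiding $a$, and its third has a member
avoiding $u$. Its size exceeds $(n_2-1)|\ha|+(n_1-1)|\hb|\geq|\hf|$, a
contradiction.
\end{proof}

By Claim \ref{claim-meet}, the $2$-covers are the edges of a triangle or all share
a point. In both cases there are a point $x$ and a non-empty set $Y\subset X-x$
such that $\{x,y\}$ is a cover for each $y\in Y$, and every $2$-cover is contained
in $Y+x$. Since $\hf$ has a $2$-cover, Lemma \ref{lem-key}(i) shows that every
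essential point lies in a $2$-cover, and hence in $Y+x$.

The family $\hf(\bar x)$ is non-empty and its members contain $Y$, so $Y$ is
admissible. Moreover, $Y$ is a cover. Indeed, suppose that $G\in\hf$ avoids $Y$, so
that $x\in G$. Choose $F\in\hf(\bar x)$ with $|F\cap G|$ minimal, a point
$r\in F\cap G$, and a point $s\notin F\cup G$ in the part of $r$. As
$r\notin Y+x$, it is not essential. Then $F-r+s\in\hf(\bar x)$ by
Lemma \ref{lem-cover}(i), contradicting the choice of $F$.

Thus $\hf\subset\hh(x,Y)$, and equality holds by maximality. Since $Y$ covers a
non-trivial family, $|Y|\geq 2$. For $y\in Y$ the admissible set $Y-y$ avoids the
$2$-cover $\{x,y\}$, so it is not a cover by Lemma \ref{lem-cover}(ii). A member of
$\hh(x,Y)$ avoiding $Y-y$ contains $\{x,y\}$, which is therefore admissible. So
$(x,Y)$ is feasible, and Lemma \ref{lem-structure} holds in this case.

\subsection{The case with no $2$-cover}

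We show by induction on $p$ that this case does not occur. The argument below
includes the base case $p=1$. Number the parts so that $k_1/n_1\geq k_p/n_p$. Say
that a family {\it splits} a $p$-fibre if it contains some but not all of its
members. Among the extremal families with no $2$-cover, let $\hf$ split the fewest
$p$-fibres.

Suppose first that $X_p$ contains no essential point. By
Lemma \ref{lem-cover}(i), $\hf$ is a union of $p$-fibres. As $\hk$ is not
intersecting, $p\geq 2$. A union of $p$-fibres is non-trivial intersecting exactly
when its projection to the first $p-1$ parts is. Hence
$\{F\setminus X_p\colon F\in\hf\}$ is extremal for these parts. By induction it has
a $2$-cover, and so does $\hf$, a contradiction.

So there is an essential point $z\in X_p$. Let $\hg=\he\cup\hq(z)$ be given by
Lemma \ref{lem-key}. Since $\he\neq\emptyset$, we have $\hq\neq\hk$, so again
$p\geq 2$. For each $x\in X_1$ the family
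\[
\hg_x=\he\cup\hq(x)
\]
is non-trivial intersecting, and
\[
\frac1{n_1}\sum_{x\in X_1}|\hg_x|=|\he|+\frac{k_1}{n_1}|\hq|
\geq|\he|+\frac{k_p}{n_p}|\hq|=|\hg|.
\]
Hence every $\hg_x$ is extremal. The family $\hg$ splits the same $p$-fibres as
$\hf$, including all those in $\hq$. The family $\hg_x$ splits none of the fibres
in $\hq$ and agrees with $\hg$ outside $\hq$. By the choice of $\hf$, each $\hg_x$
has a $2$-cover. By Section 3.1, $\hg_x=\hh(c_x,Y_x)$ for a feasible pair
$(c_x,Y_x)$.

Since $\hg_x(\bar x)\subset\he$, Lemma \ref{lem-cover}(iii) shows that an
admissible cover of $\hg_x$ avoiding $x$ also covers $\hg$ and every $\hg_{x'}$,
$x'\in X_1$. If $c_x\neq x$, this applies to $\{c_x,y\}$ for $y\in Y_x-x$, although
$\hg$ has no $2$-cover. So $c_x=x$, and then $Y_x$ covers every $\hg_{x'}$.

Let $Y$ be a smallest one of the sets $Y_x$, and let $x\in X_1\setminus Y$. By
Lemma \ref{lem-cover}(ii) applied to $\hg_x$, the set $Y$ meets $\{x,y\}$ for all
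$y\in Y_x$. Thus $Y_x\subset Y$, so $Y_x=Y$ and $\he\subset\hh(x,Y)$. As
$n_1>2k_1$, each $E\in\he$ avoids some $x\in X_1\setminus Y$, and therefore
contains $Y$. This contradicts the non-triviality of $\he$ and completes the proof
of Lemma \ref{lem-structure}.\qed

\section{Proof of Theorem \ref{thm-main}}

It remains to determine $Y$. We use the following observation, which is immediate
from the definition of $\hh(x,Y)$.
\begin{itemize}
\item[$(*)$] For $v\notin Y+x$, passing from $\hh(x,Y)$ to $\hh(x,Y+v)$ adds the
members of $\hk$ whose trace on $Y+x+v$ is $\{x,v\}$, and removes those whose trace
is $Y$.
\end{itemize}

\begin{claim}\label{claim-full}
If $(x,Y)$ is feasible, $|Y|\geq 3$ and $\hh(x,Y)$ is extremal, then $Y$ is full.
\end{claim}

\begin{proof}
Suppose that $0<|Y\cap X_i|<k_i$. Put $W=X_i\setminus(Y+x)$, and choose
$z\in Y\cap X_i$ and $v\in W$. Both $(x,Y-z)$ and $(x,Y+v)$ are feasible. Let $\ha$
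and $\hb$ consist of the members of $\hk$ whose trace on $Y+x$ is $Y-z$ and
$\{x,z\}$, respectively. We have $\ha\neq\emptyset$ by \eqref{eq-ext}, and by $(*)$
\[
|\hb|-|\ha|=|\hh(x,Y)|-|\hh(x,Y-z)|\geq 0.
\]
The members of $\ha$ all have the same number $a$ of points in $W$, and those of
$\hb$ the same number $b$. Since the two traces partition $Y+x$, we have
$a+b=2k_i-(n_i-|W|)<|W|$. Using $(*)$ and then interchanging $z$ and $v$, we obtain
\[
|\hh(x,Y+v)|-|\hh(x,Y)|=|\hb(\bar v)|-|\ha(v)|
=\frac{|W|-b}{|W|}|\hb|-\frac{a}{|W|}|\ha|>0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
All the listed families are non-trivial intersecting. It therefore suffices to show
that every extremal family $\hf$ is on the list and has at most $\max\{M_1,M_2\}$
members. By Lemma \ref{lem-structure}, $\hf=\hh(x,Y)$ with $(x,Y)$ feasible. If
$|Y|\geq 3$, we are done by Claim \ref{claim-full}.

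Let $|Y|=2$ and $T=Y+x$. Then $\hf=\{K\in\hk\colon|K\cap T|\geq 2\}$ and all
two-element subsets of $T$ are admissible, so any point of $T$ can play the role of
$x$. We may therefore assume that no two-element subset of $T$ is full. In
particular, $T$ meets a part $X_i$ with $k_i\geq 2$. Rename the points so that
$T=\{x,y,z\}$ with $z\in X_i$, and choose $v\in X_i\setminus T$. If $x$ or $y$ lies
in $X_i$, then $k_i\geq 3$ by our assumption. Hence $(x,\{y,z,v\})$ and
$(y,\{x,z,v\})$ are both feasible.

Let $N(A)$ count the members of $\hk$ whose trace on $T+v$ is $A$. By $(*)$,
\begin{align*}
|\hh(x,\{y,z,v\})|-|\hf|&=N(\{x,v\})-N(\{y,z\}),\\
|\hh(y,\{x,z,v\})|-|\hf|&=N(\{y,v\})-N(\{x,z\}).
\end{align*}
Interchanging $z$ and $v$ preserves $N$, so these two differences sum to zero.
Neither is positive, so both new families are extremal. By Claim \ref{claim-full},
the sets $\{y,z,v\}$ and $\{x,z,v\}$ are full, and thus $k_i\in\{2,3\}$.

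If $k_i=2$, then $x$ and $y$ lie in parts $X_j$ with $k_j=1$. The admissible set
$\{x,y\}$ is then full, contrary to our assumption. Hence $k_i=3$ and
$T\subset X_i$. So $\hf=\hht(i)$, and
$|\hf|=|\hh(x,\{y,z,v\})|=|\hh\hm_1(\emptyset,i)|\leq M_1$.
\end{proof}

\end{document}
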